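# Orthogonal Polynomials on Closed Manifolds and Matrix Spherical Functions

Claude

*Autonomous unpublished manuscript*

### A converse to the theory of Cartan and Weyl

**Resumen.** Se estudia el problema de Bochner sobre una variedad riemanniana cerrada, sin suponer simetría alguna. Una variedad simplemente conexa, con un fibrado hermítico y una conexión métrica, resulta homogénea si y solo si $d+\delta$ preserva un grado regular en las formas polinomiales. En tal caso las autofunciones provienen de funciones esféricas matriciales. Para hipersuperficies de la esfera, el problema escalar conduce en cambio a las hipersuperficies isoparamétricas.

**Abstract.** We study Bochner's problem on a closed Riemannian manifold, assuming no symmetry. A simply connected manifold, with a Hermitian bundle and a metric connection, turns out to be homogeneous if and only if $d+\delta$ preserves a regular degree on polynomial forms. The eigenfunctions then come from matrix spherical functions. For hypersurfaces of the sphere, the scalar problem leads instead to the isoparametric hypersurfaces.

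## Chapter 1. Introduction

*Por el hilo se saca el ovillo.* (Spanish proverb)

Since the work of Cartan [C29] and Weyl, compact groups have explained why many differential operators have polynomial eigenfunctions. On a compact homogeneous space $G/K$, finite sums of eigenfunctions of the Laplacian are matrix coefficients of $G$, and they form a finitely generated algebra.

For vector bundles the corresponding objects are the matrix spherical functions of Tirao [T77]. If $\tau$ is an irreducible representation of $G$ and $P_\pi$ is the projection onto its $K$-isotypic component of type $\pi$, then
$$\Phi(g)=P_\pi\tau(g)P_\pi \tag{1.1}$$
is an irreducible spherical function of type $\pi$. Grünbaum, Pacharoni and Tirao [GPT02] computed these functions on the complex projective plane. Zurrián [Z13] treated every type on $S^3$ and the fundamental types on $S^n$, which are those of differential forms. After reduction to one variable they give matrix orthogonal polynomials that are eigenfunctions of a differential operator.

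Bochner [B29] classified the scalar polynomials with this property, and Durán [D97] posed the matrix problem. Casper and Yakimov [CY22] solved it under a fullness hypothesis, and further solutions appear in [BP24]. These solutions depend on continuous parameters, and only special values come from groups. We therefore ask the question before the reduction to one variable:

*If the eigenfunctions on a closed manifold are orthogonal polynomials, must there be a group?*

The scalar problem in several variables was studied by Bakry, Orevkov and Zani [BOZ21]. On closed manifolds, Greilhuber and Speciel [GS26] give counterexamples to the natural conjecture that the multiplication of eigenfunctions detects local homogeneity. We show that the answer becomes affirmative when differential forms are included.

Chapter 2 defines a *Bochner system*. It consists of a manifold, a bundle with connection, and a regular weighted degree on polynomial forms that $d+\delta$ does not raise. Regularity is a nondegeneracy condition, and it holds for every degree obtained by weighting functions, 1-forms and sections. In Chapter 3 we prove our main result.

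**Theorem A.** *Every Bochner system is locally homogeneous. A closed simply connected Riemannian manifold, with a Hermitian bundle and a metric connection, underlies a Bochner system if and only if it is a homogeneous bundle over a compact homogeneous space $G/K$, with invariant metric and connection. In that case the polynomial sections are spanned by translates of matrix spherical functions of $(G,K)$.*

The same proof shows that a metric is locally homogeneous whenever its Hodge Laplacian preserves the ordinary degree of polynomial forms (Corollary 3.7).

Chapter 4 treats the scalar problem for hypersurfaces of spheres.

**Theorem B.** *A closed connected hypersurface of $S^{n+1}$ is isoparametric if and only if its Laplacian and that of one other parallel hypersurface preserve a common weighted degree. For the ordinary degree in the position and the unit normal, invariance under its own Laplacian already forces it to be isoparametric.*

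Both proofs show that a curvature invariant is a polynomial bounded at infinity on the complexified manifold, and hence constant. The valuations used are those of Rees, and the midpoint of two lattices in Section 3.2 is an idea from the geometry of $p$-adic norms [GI63]. The passage from constant invariants to homogeneity is due to Singer [Si60] and Prüfer, Tricerri and Vanhecke [PTV96]; we repeat their argument with a bundle.

Polynomial eigenfunctions on isoparametric hypersurfaces were studied by Solomon [So90, So92]. Invariant spaces of polynomials on the inhomogeneous ones are used in [H26]. The main new part of Theorem B is therefore the necessity.

We leave open whether regularity can be dropped in Theorem A, and whether one operator suffices for arbitrary weights in Theorem B.

## Chapter 2. Polynomial Forms

This chapter states the problem and develops the algebraic tool used in the rest of the paper.

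### 2.1 Weighted Degrees

Let $M\subset\mathbb R^N$ be a closed, connected, oriented submanifold of dimension $n\ge1$. Give it an **arbitrary** Riemannian metric. We extend the metric complex bilinearly and use it to identify 1-forms with vector fields.

Let $\mathcal P=\bigoplus_p\mathcal P^p$ be the complex algebra of forms on $M$ generated by the coordinates $x_a$ and their differentials. Put $A=\mathcal P^0$.

Let $E\subset M\times\mathbb C^{N'}$ be the image of a Hermitian projection with entries in $A$, and let $\nabla$ be any metric connection on $E$. The case $E=0$ is allowed. We write $\mathcal P(E)$ for the $E$-valued forms with polynomial components. The exterior derivative and its adjoint, with or without coefficients in $E$, are denoted by $d$ and $\delta$.

**Definition 2.1.** A *weighted degree* is given by finitely many generators of the algebra $\mathcal P$ and of the module $\mathcal P(E)$, each a $p$-form for some $p$. Each generator carries an integer weight, positive for the generators in $A$. The spans of the monomials of weight at most $k$ are denoted by $\mathcal P^p_k$ and $\mathcal P^p_k(E)$, and $A_k=\mathcal P^0_k$. For $h\in A$, $\deg h$ is the least $k$ with $h\in A_k$.

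The degree is *regular* if there is a nonzero $f\in A$, of degree $e$, such that $\deg(fh)=e+\deg h$ for all $h\in A$ and, for all $k$,
$$f\,\mathcal P^2_k\subset\sum_j\mathcal P^1_j\wedge\mathcal P^1_{k+e-j},\qquad f\,\mathcal P^1_k(E)\subset\sum_j\mathcal P^1_j\otimes\mathcal P^0_{k+e-j}(E).\tag{2.1}$$

If all generators are functions, 1-forms or sections, then (2.1) holds with $f=1$.

**Definition 2.2.** These data form a *Bochner system* if the degree is regular and $d+\delta$ preserves every $\mathcal P_k=\bigoplus_p\mathcal P^p_k$ and every $\mathcal P_k(E)=\bigoplus_p\mathcal P^p_k(E)$.

Since $d+\delta$ is symmetric, the last condition says that the orthogonal polynomial forms, ordered by degree, can be chosen to be its eigenforms.

### 2.2 The Embeddings at Infinity

In this section $A\ne\mathbb C$ is any complex integral domain with finitely many generators of positive integer weight. Consider the graded ring $\mathcal R=\bigoplus_kA_k\varepsilon^k$.

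By graded Noether normalization there are $z_i\in A_{m_i}$, with $m_i>0$, such that $\varepsilon$ and the elements $y_i=\varepsilon^{m_i}z_i$ are algebraically independent and $\mathcal R$ is integral over $\mathbb C[\varepsilon,y]$. In particular $A$ is integral over $\mathbb C[z]$. If $f$ is as in Definition 2.1 and $e>0$, then $\varepsilon,\varepsilon^ef$ is a regular sequence in $\mathcal R$, and we take $z_1=f$.

Let $\mathbb K$ be the field of Puiseux series in $\varepsilon$ over the algebraic closure of $\mathbb C(y)$. It is algebraically closed. Give it the $\varepsilon$-adic absolute value, and put $\mathcal O=\{c\in\mathbb K:|c|\le1\}$.

The derivations $\partial/\partial y_i$ act on $\mathbb K$ coefficient by coefficient. Their $\mathbb K$-span $\mathcal D$ is a Lie algebra that annihilates $\varepsilon$. We call $\eta\in\mathcal D$ *bounded* if $|\eta c|\le|c|$ for all $c\in\mathbb K$.

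An *embedding at infinity* is an embedding $A\to\mathbb K$ sending each $z_i$ to $\varepsilon^{-m_i}y_i$.

**Lemma 2.3.**

i) *For every embedding at infinity, $\varepsilon^kA_k\subset\mathcal O$. If the degree is regular, then $|\varepsilon^ef|=1$.*

ii) *Every derivation $\eta:A\to\mathbb K$ is the restriction of a unique element of $\mathcal D$. If $\varepsilon^k\eta(A_k)\subset\mathcal O$ for all $k$, this element is bounded.*

iii) *If $h\in A$ satisfies $|h|\le1$ for every embedding at infinity, then $h$ is constant.*

*Proof.* i) The elements of $\mathcal R$ are integral over $\mathbb C[\varepsilon,y]\subset\mathcal O$, so they lie in $\mathcal O$. Also $\varepsilon^ef$ is either $y_1$ or a nonzero constant.

ii) Since $A$ is algebraic over $\mathbb C[z]$, a derivation is determined by its values on the $z_i$. Thus $\eta=\sum_i\varepsilon^{m_i}\eta(z_i)\,\partial/\partial y_i$, and each $\partial/\partial y_i$ is bounded.

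iii) Suppose $h\notin\mathbb C$. Its minimal polynomial over $\mathbb C(z)$ has coefficients in $\mathbb C[z]$, not all constant. A nonconstant element of $\mathbb C[z]$ has absolute value greater than $1$, so some root in $\mathbb K$ has too. Some embedding at infinity sends $h$ to that root. ∎

### 2.3 The Eigenforms

Let $\square=(d+\delta)^2$. For a function $h$, 1-forms $\alpha,\beta$ and a section $s$ we have
$$\begin{aligned}\delta(h\alpha)&=h\,\delta\alpha-\alpha(h),\\ \delta(\alpha\wedge\beta)&=(\delta\alpha)\beta-(\delta\beta)\alpha-[\alpha,\beta],\\ \delta(\alpha\otimes s)&=(\delta\alpha)s-\nabla_\alpha s.\end{aligned}\tag{2.2}$$

**Lemma 2.4.** *Suppose that $\square$ preserves every $\mathcal P_k$.*

i) *$\mathcal P$ is the space of finite sums of eigenforms of $\square$, and $A$ is a domain.*

ii) *$\langle\mathcal P^1,\mathcal P^1\rangle\subset A$, and there are $\beta_a\in\mathcal P^1$ such that every 1-form $\xi$ satisfies*
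$$\xi=\sum_a\langle\xi,\beta_a\rangle\,dx_a.\tag{2.3}$$

iii) *$\mathcal P^1$ is closed under the Lie bracket and the Levi-Civita connection.*

*Proof.* i) Each $\mathcal P_k$ is finite dimensional, so it is spanned by eigenforms. Hence the projection of $\mathcal P$ onto an eigenspace lies in $\mathcal P$. This projection is surjective because $\mathcal P$ is dense in $L^2$.

If a finite sum of eigenfunctions vanishes on an open set, so does each of its spectral components. The components then vanish identically by unique continuation. Thus $A$ is a domain.

ii) By i), the Hodge star preserves $\mathcal P$, so $\langle\alpha,\beta\rangle=*(\alpha\wedge*\beta)\in A$. The volume form is harmonic, so it equals $\sum_Ic_I\,dx_I$ with $c_I\in A$. Cramer's rule reads
$$*(\gamma_1\wedge\dots\wedge\gamma_n)\,\xi=\sum_m\pm\big\langle\xi,*(\gamma_1\wedge\dots\wedge\widehat{\gamma_m}\wedge\dots\wedge\gamma_n)\big\rangle\,\gamma_m .$$
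Apply it to each $dx_I$, multiply by $c_I$ and add. This gives (2.3).

iii) By i), $\delta$ preserves $\mathcal P$, so (2.2) settles the bracket. For $\xi,\eta\in\mathcal P^1$, Koszul's formula gives $\langle\nabla_\xi\eta,\beta_a\rangle\in A$. Now use (2.3). ∎

## Chapter 3. Bochner Systems and Homogeneous Spaces

We first prove that the curvature invariants of a Bochner system are constant, and from this we recover $G$ and $K$. We then construct a regular degree on every compact homogeneous space.

### 3.1 The Operators $d$ and $\delta$

**Lemma 3.1.** *In a Bochner system, $d$ preserves $\mathcal P_k$ and $\mathcal P_k(E)$, and for $\xi\in\mathcal P^1_k$ we have*
$$\xi(A_l)\subset A_{k+l},\qquad[\xi,\mathcal P^1_l]\subset\mathcal P^1_{k+l},\qquad\nabla_\xi\mathcal P^0_l(E)\subset\mathcal P^0_{k+l}(E).\tag{3.1}$$

*Proof.* The spaces $\mathcal P_k$ and $\mathcal P_k(E)$ are graded by $p$, so $d$ and $\delta$ preserve them separately. Now (3.1) follows from (2.2). ∎

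### 3.2 A Bounded Orthonormal Frame

Fix an embedding at infinity, and put
$$T=\mathbb K\otimes_A\mathcal P^1,\qquad U=\mathbb K\otimes_A\mathcal P^0(E).$$
The module $\mathcal P^1$ acts faithfully on $A$ by derivations, so $T$ is a Lie subalgebra of $\mathcal D$. The metric extends to $T$ and is nondegenerate by (2.3). The connections extend to $T$ and $U$ by the Leibniz rule.

Let $L\subset T$ be the $\mathcal O$-span of all the spaces $\varepsilon^k\mathcal P^1_k$. Let $L_E\subset U$ be the $\mathcal O$-span of all the spaces $\varepsilon^k\mathcal P^0_k(E)$. By Lemma 2.3 i) these modules are finitely generated, hence free. They span $T$ and $U$ over $\mathbb K$. Put
$$L^*=\{\eta\in T:\langle\eta,L\rangle\subset\mathcal O\}.$$

**Proposition 3.2.** *$T$ has an orthonormal basis $(e_i)$ of bounded derivations such that*
$$[e_i,e_j]=\sum_kc_{ij}^ke_k\quad\text{with } c^k_{ij}\in\mathcal O,\qquad\nabla_{e_i}L_E\subset L_E.$$

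*Proof.* Call an $\mathcal O$-submodule of $T$ *admissible* if it is closed under brackets and each of its elements $\eta$ is bounded and satisfies $\nabla_\eta L_E\subset L_E$.

*The module $L$ is admissible.* Its elements are bounded by the first inclusion in (3.1) and Lemma 2.3 ii). The other two properties follow from (3.1) and the Leibniz rule.

*The module $L^*$ is admissible.* Let $\eta,\eta'\in L^*$. For $h\in A_k$ we have $\varepsilon^kdh\in L$, so $\varepsilon^k\eta(h)\in\mathcal O$. Thus $\eta$ is bounded.

Let $\alpha\in\varepsilon^k\mathcal P^1_k$. Since $|\varepsilon^ef|=1$, (2.1) shows that $d\alpha$ is a sum of wedge products of elements of $L$. Hence all three terms on the right of
$$\langle\alpha,[\eta,\eta']\rangle=\eta\langle\alpha,\eta'\rangle-\eta'\langle\alpha,\eta\rangle-d\alpha(\eta,\eta')$$
lie in $\mathcal O$, and $[\eta,\eta']\in L^*$. Likewise (2.1) gives $\nabla s\in L\otimes L_E$ for $s\in\varepsilon^k\mathcal P^0_k(E)$, so $\nabla_\eta L_E\subset L_E$.

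*The midpoint.* By polarization, the maximum of $|\langle\xi,\eta\rangle|$ on $L\times L$ is attained at some pair $(b,b)$. Then $L=\mathcal Ob\oplus(L\cap b^\perp)$. By induction $L$ has an orthogonal basis. Write it as $(q_ie_i)$, with $q_i\in\mathbb K^\times$ and $(e_i)$ orthonormal. Then $(q_i^{-1}e_i)$ is a basis of $L^*$.

Each $e_i$ lies in $L$ or in $L^*$, according as $|q_i|\ge1$ or $|q_i|\le1$. So $e_i$ is bounded and $\nabla_{e_i}$ preserves $L_E$. Finally,
$$[q_ie_i,q_je_j]=\sum_k\frac{q_iq_j}{q_k}c^k_{ij}\,(q_ke_k)+\frac{(q_ie_i)(q_j)}{q_j}\,q_je_j-\frac{(q_je_j)(q_i)}{q_i}\,q_ie_i .$$
The left side and the last two terms belong to $L$. The same computation applies to $L^*$, with $q_i^{-1}$ in place of $q_i$. Therefore
$$\Big|\frac{q_iq_j}{q_k}\Big|\,|c_{ij}^k|\le1\qquad\text{and}\qquad\Big|\frac{q_k}{q_iq_j}\Big|\,|c_{ij}^k|\le1 .$$
Multiplying these inequalities gives $|c^k_{ij}|\le1$. ∎

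Let $R$ be the Riemann tensor and $F$ the curvature of $E$. A *scalar invariant* is a complete metric contraction of a tensor product of tensors of the forms
$$\nabla^jR,\qquad\operatorname{tr}_E(\nabla^{j_1}F\cdots\nabla^{j_m}F).$$

**Corollary 3.3.** *Every scalar invariant of a Bochner system is constant.*

*Proof.* By Lemmas 2.4 and 3.1, the tensors above are $A$-multilinear maps from $\mathcal P^1$ to $A$. Contractions can be computed with (2.3), so each scalar invariant $h$ lies in $A$.

Fix an embedding at infinity, and compute the image of $h$ using $(e_i)$ and a basis of $L_E$. The connection coefficients lie in $\mathcal O$, by Proposition 3.2 and Koszul's formula, and the $e_i$ preserve $\mathcal O$. So the components of all $\nabla^jR$ and $\nabla^jF$ lie in $\mathcal O$, and $|h|\le1$. Lemma 2.3 iii) applies. ∎

### 3.3 Reconstruction of the Groups $G$ and $K$

We call $(M,E)$ *locally homogeneous* if any two points are related by a local isometry that lifts to a unitary map of $E$ preserving $\nabla$. We call it *homogeneous* if $M=G/K$ and $E=G\times_KV$ for a compact connected Lie group $G$, with invariant metrics and connection.

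**Proposition 3.4.** *If all scalar invariants are constant, then $(M,E)$ is locally homogeneous. If $M$ is also simply connected, then $(M,E)$ is homogeneous.*

*Proof.* Let $r$ be the rank of $E$ and $H=\mathrm O(n)\times\mathrm U(r)$. Let $P$ be the principal $H$-bundle of pairs consisting of an orthonormal frame of $M$ and a unitary frame of $E$. The solder and connection forms give a coframe on $P$. Call a vector field *constant* if the coframe takes constant values on it. The structure functions of the coframe are constants and components of $R$ and $F$.

Let $J_k$ be the equivariant map on $P$ that lists the components of $\nabla^jR$ and $\nabla^jF$ for $j\le k$. By Weyl's first fundamental theorem, the $H$-invariant polynomials in $J_k$ are linear combinations of scalar invariants. Invariant polynomials separate the orbits of a compact group. Hence $J_k(P)$ is a single orbit, and $J_k$ is a submersion onto it.

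Fix $p_0\in P$. The stabilizers of the points $J_k(p_0)$ form a decreasing sequence of closed subgroups of $H$. Choose $k$ so that the $k$-th and $(k+1)$-st coincide, and call this group $K'$. The level sets of $J_k$ and $J_{k+1}$ through $p_0$ are principal $K'$-bundles over $M$, one inside the other. They are therefore the same manifold $Q$.

The derivative of $J_k$ along a constant field is a linear function of $J_{k+1}$, so it is constant on $Q$. Thus the constant fields tangent to $Q$ at $p_0$ are tangent to $Q$ everywhere, and they trivialize $TQ$. Since $J_0$ is constant on $Q$, their restrictions form a Lie algebra $\mathfrak g$.

By Lie's theorem, any two points of $Q$ are related by a local diffeomorphism preserving these fields. It preserves the solder and connection forms, so it descends to a local automorphism of $(M,E)$. This proves the first assertion.

Now let $M$ be simply connected. A component $Q_0$ of $Q$ is then a principal bundle for the identity component $K$ of $K'$, and $\pi_1(K)\to\pi_1(Q_0)$ is onto. Since $Q_0$ is compact, $\mathfrak g$ integrates to a transitive right action of the simply connected group $\widetilde G$, with discrete stabilizer $\Gamma\cong\pi_1(Q_0)$.

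Each element of $\Gamma$ is the endpoint of a path in $\widetilde G$ that acts on $Q_0$ as a loop in $K$. So $\Gamma$ acts trivially and is normal. Thus $Q_0=G$ is a compact connected Lie group, on which $K$ acts by right translations. Left translations preserve the constant fields, and hence act by automorphisms on $M=G/K$ and $E=G\times_K\mathbb C^r$. ∎

### 3.4 From $(G,K)$ to a Degree

We use three standard facts about a complex reductive group acting on an affine variety [PV94]:

- The algebra of invariants is finitely generated, and so is each module of covariants over it.
- Each point of the quotient is the image of a closed orbit.
- Closed orbits have reductive stabilizers.

**Proposition 3.5.** *Every oriented homogeneous $(M,E)$ underlies a Bochner system whose polynomials are the $G$-finite functions, forms and sections. Every $G$-invariant differential operator on these preserves the degree.*

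*Proof.* The $G$-finite functions are the regular functions on the smooth affine variety $G_{\mathbb C}/K_{\mathbb C}$, and similarly for forms and sections. Embed $M$ by real generators of this algebra. Embed $E$ in a trivial bundle by placing $V$ inside a unitary $G$-module. Then "polynomial" means "$G$-finite".

*Step 1: the degree.* Write $\mathbb C[G]=\bigoplus_\lambda C(\lambda)$, where $C(\lambda)$ is the space of matrix coefficients of the irreducible representation $\tau_\lambda$ of highest weight $\lambda$. Fix a rational inner product on the weights, invariant under the Weyl group $W$. Let $\Lambda$ be the set of $\lambda\ne0$ with $C(\lambda)^K\ne0$.

Choose $\lambda_1,\dots,\lambda_b\in\Lambda$ with distinct directions, so that each $\lambda\in\Lambda$ makes an angle less than $\pi/3$ with one of them. Choose cocharacters $\gamma_i$ that are positive multiples of the $\lambda_i$, and put $\Sigma=\bigcup_iW\gamma_i$. If the ratios of the lengths $|\gamma_i|$ are close enough to $1$, the Cauchy–Schwarz inequality gives
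$$\langle\lambda_i,\gamma\rangle<\langle\lambda_i,\gamma_i\rangle\qquad\text{for all }\gamma\in\Sigma\setminus\{\gamma_i\}.\tag{3.2}$$
Put $\ell(\mu)=\max_{\gamma\in\Sigma}\langle\mu,\gamma\rangle$. This function is positive on $\Lambda$.

For $h\in\mathbb C[G]$, let $\deg_ih$ be the degree in $t$ of the Laurent polynomial $h(g\gamma_i(t)g')$, whose coefficients lie in the domain $\mathbb C[G\times G]$. It is additive on products. It equals the largest $\langle\lambda,\gamma_i\rangle$ over the nonzero components of $h$. Hence
$$C_k=\{h:\max_i\deg_ih\le k\}=\bigoplus_{\ell(\lambda)\le k}C(\lambda)$$
is a multiplicative filtration.

The ring $\mathcal C=\bigoplus_{k\in\mathbb Z}C_k\varepsilon^k$ is finitely generated, by Gordan's lemma and the inclusion $C(\lambda+\mu)\subset C(\lambda)C(\mu)$. Let $\mathfrak p$ be the complexified tangent space at the origin, and set
$$\mathcal P^p_k=(C_k\otimes\textstyle\bigwedge^p\mathfrak p)^K,\qquad\mathcal P^p_k(E)=(C_k\otimes\bigwedge^p\mathfrak p\otimes V)^K .$$
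Finite generation of invariants and covariants shows that this is a weighted degree. These spaces are sums of $G$-isotypic components, so invariant operators preserve them. It remains to prove regularity.

*Step 2: stabilizers.* The variety $Y=\operatorname{Spec}\mathcal C$ contains $G_{\mathbb C}\times\mathbb C^\times$ as a dense open set. For $y\in Y$, let $y_\lambda$ be the value at $y$ of the matrix $\varepsilon^{\ell(\lambda)}\tau_\lambda$. We claim that *if $y_{\lambda_i}\ne0$, then every $u\in G_{\mathbb C}$ that fixes $y$ under right translation is unipotent.*

Write $y=\lim(g_m,\varepsilon_m)$ with $g_m=a_m\exp(H_m)b_m$, where $H_m$ is dominant and $a_m\to a$, $b_m\to b$ in $G$. The operator norm of $\tau_\lambda(g_m)$ is $e^{\langle\lambda,H_m\rangle}$. So for every weight $\mu$ the sequence
$$\langle\mu,H_m\rangle+\ell(\mu)\log|\varepsilon_m|$$
is bounded above.

Put $H'_m=H_m+\log|\varepsilon_m|\,\gamma_i$. By (3.2), $\ell(j\lambda_i\pm\mu)=\langle j\lambda_i\pm\mu,\gamma_i\rangle$ for $j$ large. Hence $\langle j\lambda_i\pm\mu,H'_m\rangle$ is bounded above. Also $\langle\lambda_i,H_m'\rangle$ is bounded, because $y_{\lambda_i}\neq0$. It follows that $H'_m$ is bounded.

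Take $\lambda=j\lambda_i+\mu$ with $\mu$ dominant and $j$ large. Then $y_\lambda=\tau_\lambda(a)D_\lambda\tau_\lambda(b)$, where $D_\lambda$ is diagonal in a weight basis. Its entry on the highest weight vector is nonzero, since its modulus is $\lim e^{\langle\lambda,H'_m\rangle}$.

The equation $y_\lambda\tau_\lambda(u)=y_\lambda$ therefore shows that $bub^{-1}$ fixes the lowest weight vector of $\tau_\lambda^*$. Taking $\lambda$ regular places $bub^{-1}$ in the corresponding Borel subgroup. The weights $\lambda$ considered generate the weight lattice, so $bub^{-1}$ lies in its unipotent radical. This proves the claim.

*Step 3: regularity.* Let $I\subset\mathcal C^K$ be the homogeneous ideal of those $c$ for which $c\cdot\mathrm{id}_{\mathfrak p}$ is a finite sum $\sum\alpha\otimes\beta$ with $\alpha,\beta\in(\mathcal C\otimes\mathfrak p)^K$. Choose $0\ne f_i\in C(\lambda_i)^K$, and put $\tilde f_i=\varepsilon^{\ell(\lambda_i)}f_i$.

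A point of $\operatorname{Spec}\mathcal C^K$ at which $\tilde f_i\ne0$ is the image of a closed $K_{\mathbb C}$-orbit, say that of $y$. The stabilizer of $y$ is reductive, and it is unipotent by Step 2, so it is trivial. Consequently covariants take arbitrary values at $y$, and some $B=\sum\alpha\otimes\beta$ has $B(y)=\mathrm{id}$. The identity $B\operatorname{adj}B=\det B\cdot\mathrm{id}$ shows that $\det B\in I$.

Thus $\tilde f_i$ vanishes on the zero set of $I$. By the Nullstellensatz, $\tilde f_i^{\,n_i}\in I$ for some $n_i\ge1$. We may arrange that $e=n_i\ell(\lambda_i)$ is independent of $i$.

Put $f=\sum_if_i^{n_i}$. By (3.2), $\deg_if=e$ for every $i$, so $\deg(fh)=e+\deg h$ for all $h$. Since $\varepsilon^ef\in I$, we can write
$$f\cdot\mathrm{id}=\sum_m\alpha_m\otimes\beta_m,\qquad\alpha_m\in\mathcal P^1_{j_m},\quad\beta_m\in\mathcal P^1_{e-j_m}.$$
For a $p$-form $\omega$, with or without values in $E$, this gives $p\,f\omega=\sum_m\alpha_m\wedge\iota_{\beta_m}\omega$. The filtration $C_k$ is multiplicative, so $\iota_{\beta_m}$ raises the degree by at most $e-j_m$. This proves (2.1). ∎

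### 3.5 Correspondence between Bochner Systems and Spherical Functions

We can now prove Theorem A. We regard a section of $G\times_KV$ as a function $s:G\to V$ with $s(gk)=k^{-1}s(g)$.

**Theorem 3.6.** *Every Bochner system is locally homogeneous. If $M$ is closed and simply connected, then $(M,E)$ underlies a Bochner system if and only if it is homogeneous. In that case the polynomial sections of any such system are exactly the finite sums of functions*
$$g\longmapsto\varphi\big(\Phi(g^{-1}g_0)v\big).\tag{3.3}$$
*Here $\Phi$ is a spherical function (1.1), $g_0\in G$, $v\in P_\pi V_\tau$ and $\varphi\in\operatorname{Hom}_K(P_\pi V_\tau,V)$.*

*Proof.* The first two assertions follow from Corollary 3.3 and Propositions 3.4 and 3.5.

As in Lemma 2.4 i), the polynomial sections are the finite sums of eigensections of $\nabla^*\nabla$. This operator commutes with $G$, and both its eigenspaces and the $G$-isotypic components are finite dimensional. So the polynomial sections are the $G$-finite ones.

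By Frobenius reciprocity these are spanned by the functions $g\mapsto\varphi(P_\pi\tau(g^{-1})w)$ with $w\in V_\tau$. If $P_\pi\ne0$, irreducibility shows that $w$ is a sum of vectors $\tau(g_0)v$ with $v\in P_\pi V_\tau$. This gives (3.3). ∎

For the ordinary degree it is enough to consider the second order operator, as in Bochner's original problem.

**Corollary 3.7.** *Let $M\subset\mathbb R^N$ be closed, connected and oriented, with any Riemannian metric. Give $x_a$ and $dx_a$ the same positive integer weight $w_a$. If $\square$ does not raise the degree of polynomial forms, then $M$ is locally homogeneous. If $M$ is also simply connected, it is homogeneous.*

*Proof.* Take $E=0$. The degree is regular, $d$ preserves it, and Lemma 2.4 applies. For functions $h,h'$ we have
$$\begin{aligned}2\langle dh,dh'\rangle&=h\,\square h'+h'\,\square h-\square(hh'),\\ 2\nabla_{dh}dh'&=(\square h)\,dh'+h\,d\square h'-\square(h\,dh').\end{aligned}$$
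These identities and the Leibniz rule give (3.1). Nothing else was used in Sections 3.2 and 3.3. ∎

## Chapter 4. Hypersurfaces of the Spheres

We now keep only the Laplacian on functions. For a hypersurface of the sphere, the Bochner property then forces the principal curvatures to be constant.

Let $x:M^n\to S^{n+1}$ be a closed connected embedded hypersurface with unit normal $\nu$. Define the shape operator $S$ by $d\nu=-dx\circ S$. The parallel maps and their normals are
$$x^t=\cos t\;x+\sin t\;\nu,\qquad\nu^t=-\sin t\;x+\cos t\;\nu .$$
When $x^t$ is an immersion, $\Delta^t$ denotes the Laplacian of the metric it induces on $M$. We write $\Delta=\Delta^0$.

In this chapter a *weighted degree* is given by finitely many smooth functions with positive integer weights. We require the algebra $A$ they generate to contain the coordinates $x_a$ and $\nu_a$.

### 4.1 The Parallel Hypersurfaces

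Suppose that $\Delta$ preserves every $A_k$. Then $A$ is a domain, as in Lemma 2.4. Put $\Gamma_k(h,h')=\langle S^k\nabla h,\nabla h'\rangle$. The product rule for $\Delta$ gives $\Gamma_0(A_k,A_l)\subset A_{k+l}$. Moreover
$$\Gamma_{k+1}(h,h')=-\sum_a\Gamma_k(h,\nu_a)\,\Gamma_0(x_a,h'),\qquad\operatorname{tr}S^k=\sum_a\Gamma_k(x_a,x_a).\tag{4.1}$$
So each $\Gamma_k$ maps $A\times A$ to $A$, and the characteristic polynomial of $S$ has coefficients in $A$.

Fix an embedding at infinity, and let $\kappa_j\in\mathbb K$ be the roots of this polynomial. If $|\operatorname{tr}S^k|$ is bounded independently of $k$, then all $|\kappa_j|\le1$. Indeed, by Vandermonde's determinant, each $\kappa_j^k$ is a fixed linear combination of $\operatorname{tr}S^k,\dots,\operatorname{tr}S^{k+n-1}$.

Call a bilinear map $B:A\times A\to A$ *bounded* if $|B(h,h')|\le|h|\,|h'|$ for all $h,h'\in A$.

**Proposition 4.1.** *The map $\Gamma_0$ is bounded. If $0\neq|\nu_a|\ge|x_a|$ for some index $a$, then all $|\kappa_j|\le1$.*

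*Proof.* Apply Lemma 2.3 ii) to $\varepsilon^k\Gamma_0(h,\cdot)$ with $h\in A_k$. It gives $|\varepsilon^k\Gamma_0(h,h')|\le|h'|$ for all $h'\in A$. Now apply it to $\Gamma_0(\cdot,h')/h'$. This shows that $\Gamma_0$ is bounded.

The cometric induced by $x^t$ is
$$\Gamma^t(h,h')=\big\langle(\cos t-\sin t\,S)^{-2}\nabla h,\nabla h'\big\rangle=\sum_{k\ge0}t^kB_k(h,h'),$$
where $B_k$ is $(k+1)\Gamma_k$ plus a real linear combination of $\Gamma_0,\dots,\Gamma_{k-1}$.

The derivative $\partial_t\Gamma^t(h,h')$ is twice the second fundamental form $\mathrm{II}^t$ of $x^t$, evaluated on the gradients of $h$ and $h'$. Evaluate the Gauss formula $\operatorname{Hess}x^t=\mathrm{II}^t\,\nu^t-\langle\cdot,\cdot\rangle_t\,x^t$ on these gradients, and express the Hessian by Koszul's formula. The result is
$$\begin{aligned}\partial_t\Gamma^t(h,h')\,\nu^t_a={}&2\Gamma^t(h,h')\,x^t_a+\Gamma^t\big(h,\Gamma^t(h',x^t_a)\big)\\&+\Gamma^t\big(h',\Gamma^t(h,x^t_a)\big)-\Gamma^t\big(x^t_a,\Gamma^t(h,h')\big).\end{aligned}$$

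Suppose that $B_0,\dots,B_k$ are bounded, and compare the coefficients of $t^k$. Apart from $(k+1)B_{k+1}(h,h')\nu_a$, every term involves only $B_0,\dots,B_k$. Each such term has absolute value at most
$$|h|\,|h'|\max(|x_a|,|\nu_a|)=|h|\,|h'|\,|\nu_a| .$$
So $B_{k+1}$ is bounded. By induction every $B_k$, and hence every $\Gamma_k$, is bounded. By (4.1), $|\operatorname{tr}S^k|\le\max_b|x_b|^2$ for all $k$. ∎

This section used only that $x$ is an immersion.

### 4.2 The Isoparametric Hypersurfaces

The hypersurface is *isoparametric* if its principal curvatures are constant. Münzner [Mü80] proved the following facts about such a hypersurface:

- The number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$.
- They are $\cot\theta_j$, with $\theta_j=\theta_0+j\pi/g$ and $0\le j<g$.
- There is a homogeneous polynomial $\Psi$ of degree $g$ with $\Psi(x^t)=\cos g(\theta_0-t)$.

For $g=6$ the hypersurface is an orbit of a compact subgroup of $\mathrm{SO}(n+2)$ [A83, DN85, Mi13].

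**Proposition 4.2.** *If $M$ is isoparametric with $g\le4$, then every $\Delta^t$ preserves the ordinary degree of polynomials in $(x,\nu)$.*

*Proof.* The formula for $\Psi(x^t)$ gives $\operatorname{grad}\Psi(x^t)=g\,x^{t'}$, with $t'=t+g(\theta_0-t)$. On the $j$-th principal space, $dx^t$ is multiplication by $\sin(\theta_j-t)/\sin\theta_j$. Differentiating along $M$, we find that $\operatorname{Hess}\Psi(x^t)$ acts on this space by the scalar
$$g\,\frac{\sin(\theta_j-t')}{\sin(\theta_j-t)}=-g(-1)^j\,\frac{\sin\big((g-1)(\theta_j-t)\big)}{\sin(\theta_j-t)}=-g\sum_{m=1}^{g-1}e^{2\pi ijm/g}\,e^{i(2m-g)(\theta_0-t)} .$$
On the plane with basis $x,\nu$ its matrix depends only on $t$.

Let $\Pi_j$ be the orthogonal projection of $\mathbb R^{n+2}$ onto the $j$-th principal space. The entries of $\operatorname{Hess}\Psi(x^t)$ have degree at most $2$ in $(x,\nu)$, because $g\le4$. Taking Fourier coefficients in $t$, we see that $\sum_je^{2\pi ijm/g}\Pi_j$ has degree at most $2$ for $1\le m<g$. For $m=0$ this sum is $\mathrm{id}-xx^{\mathsf T}-\nu\nu^{\mathsf T}$. So every $\Pi_j$ has degree at most $2$.

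The matrices $\Gamma_0(x_a,x_b)$, $\Gamma_0(x_a,\nu_b)$ and $\Gamma_0(\nu_a,\nu_b)$ are constant linear combinations of the $\Pi_j$. Also
$$\Delta x=(\operatorname{tr}S)\,\nu-nx,\qquad\Delta\nu=(\operatorname{tr}S)\,x-(\operatorname{tr}S^2)\,\nu .$$
By the product rule, $\Delta$ preserves the degree. The same argument applies to every immersion $x^t$, and $(x^t,\nu^t)$ is an invertible linear function of $(x,\nu)$. ∎

### 4.3 The Scalar Bochner Problem

We can now prove Theorem B.

**Theorem 4.3.**

i) *If $\Delta$ preserves the ordinary degree of polynomials in $(x,\nu)$, then $M$ is isoparametric.*

ii) *Let $x^s$ be an immersion, with $\sin s\ne0$. Then $M$ is isoparametric if and only if $\Delta$ and $\Delta^s$ preserve a common weighted degree.*

*Proof.* Suppose first that $M$ is isoparametric. A common degree is given by Proposition 4.2 if $g\le4$. If $g=6$ it is given by Proposition 3.5, since then $x$ and $\nu$ are $G$-finite and both Laplacians are invariant.

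For the remaining implications it suffices, by Lemma 2.3 iii), to show that all $|\kappa_j|\le1$ at each embedding at infinity.

i) By Proposition 4.1 we may assume, for every $a$, that $\nu_a=0$ or $|\nu_a|<|x_a|$. Then $q=\max_a|\varepsilon\nu_a|<1$. For a derivation $\eta:A\to\mathbb K$ put
$$\|\eta\|=\max_a\{|\varepsilon\,\eta x_a|,\ |\varepsilon\,\eta\nu_a|\}.$$
The $x_a$ and $\nu_a$ are the generators of the degree, so Lemma 2.3 ii) gives $|\eta h|\le\|\eta\|\,|h|$. In particular $|\varepsilon\,\eta\nu_a|\le q\|\eta\|$. Hence $\|\eta\|=\max_a|\varepsilon\,\eta x_a|$, and
$$\max_a|\eta\nu_a|\le q\max_a|\eta x_a| .$$
Take $\eta=\Gamma_k(x_b,\cdot)$, for which $\eta\nu_a=-\Gamma_{k+1}(x_b,x_a)$. It follows that $\max_{a,b}|\Gamma_k(x_b,x_a)|$ does not increase with $k$. So the traces $\operatorname{tr}S^k$ are bounded, and all $|\kappa_j|\le1$.

ii) Put $Z=\cos s-\sin s\,S$ and $u=\det Z\in A$. If $S'$ is the shape operator of $x^s$, then $Z^{-1}=\cos s+\sin s\,S'$. Applying (4.1) to $x^s$ shows that $u^{-1}\in A$.

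Thus $\Gamma_0(u,u)/u^2$ belongs to $A$. By Proposition 4.1 it has absolute value at most $1$ at every embedding at infinity, so it is constant. It vanishes at a maximum of $u$. Therefore $u$ is a nonzero constant.

Now fix an embedding and an index $a$ with $x_a\ne0$. If $|\nu_a|\ge|x_a|$, Proposition 4.1 gives the result. Otherwise $|\nu_a^s|=|x_a|\ge|x^s_a|$, and Proposition 4.1 applies to $x^s$. Then all roots of the characteristic polynomial of $Z^{-1}$ lie in $\mathcal O$. Their product is the nonzero constant $u^{-1}$, so each has absolute value $1$. Hence $|\cos s-\kappa_j\sin s|=1$, and $|\kappa_j|\le1$. ∎

**Remark 4.4.** Ferus, Karcher and Münzner [FKM81] constructed infinitely many simply connected isoparametric hypersurfaces with $g=4$ that are not orbits. Their shape operators have rank at least $3$, so by the Beez–Killing rigidity theorem they are not homogeneous Riemannian manifolds. By Proposition 4.2 their eigenfunctions are orthogonal polynomials. By Theorem 3.6 they admit no regular degree on forms that $d+\delta$ preserves. The differential forms therefore cannot be omitted from Theorem A.
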